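\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}


\begin{document}
\title[Particle Fixation by a Second Moment Bound]{Particle Fixation of
Activated Random Walks by a Second Moment Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Amir and Gurel-Gurevich: on a unimodular
transitive graph, if the vertices fixate in the Activated Random Walks model,
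then so do the particles. The proof uses mass transport, the second moment of a
sum of independent indicators, and the Cauchy--Schwarz inequality.

The argument covers all the path distributions and interaction rules of the
original theorem. It involves no approximation by local events, so it also
allows interactions of unbounded range and dependent initial configurations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is a transitive graph, connected, infinite and of finite
degree, and $o$ is a fixed vertex. In the \emph{activated random walk} (ARW)
model the vertices start with i.i.d.\ numbers of active particles, with law
$\mu$ on $\N=\{0,1,\ldots\}$. Active particles move as independent continuous
time simple random walks. A particle which is alone at its vertex turns inactive
at rate $\lambda$, and then waits there until the arrival of another particle
reactivates it.

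A vertex \emph{fixates} if from some time on it holds no active particle, and a
particle \emph{fixates} if from some time on it is inactive. The model is
\emph{vertex-fixating} if almost surely all vertices fixate, and
\emph{particle-fixating} if almost surely all particles do.

Write $S_x$ for the stabilizer of a vertex $x$ in $\Aut(G)$. The graph is
\emph{unimodular} if $|S_xy|=|S_yx|$ for all $x,y\in V$, as is the case for
Cayley graphs. This hypothesis enters through a standard identity
\cite[Chapter 8]{LP}.

\medskip\noindent
\textbf{Mass Transport Principle.} If $G$ is unimodular and
$F:V\times V\to[0,\infty]$ satisfies $F(\gamma v,\gamma u)=F(v,u)$ for all
$\gamma\in\Aut(G)$, then
\[
\sum_{v\in V}F(v,o)=\sum_{u\in V}F(o,u).
\]
(By linearity one may take $F$ to be the indicator of the orbit of a pair
$(x,y)$. By transitivity the two sides are then $|S_yx|$ and $|S_xy|$.)
\medskip

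We work in the general setting of Amir and Gurel-Gurevich \cite{AGG}. A
\emph{path} is a right-continuous step function $y:[0,\infty)\to V$ which jumps
along edges, at a sequence of times increasing to infinity. Let $\nu$ be a law
on paths starting at $o$. It has \emph{infinite range} if the path almost surely
visits infinitely many vertices, and it is \emph{invariant} if it is preserved
by $S_o$. In the latter case all automorphisms taking $o$ to $v$ take $\nu$ to
the same law $\nu_v$.

The \emph{data} at a vertex $v$ consist of a number $N_v$ with law $\mu$ and,
for every $i\in\N$, a \emph{putative path} $y^{v,i}$ with law $\nu_v$ and a
uniform variable in $[0,1]$. All these objects are independent. The particles
starting at $v$ are $x^{v,i}$ for $i<N_v$, and the position of $x^{v,i}$ at time
$t$ is
\[
x^{v,i}_t=y^{v,i}\Big(\int_0^t r^{v,i}_s\,ds\Big).
\]
The rate $r^{v,i}_s\ge0$ is computed by an \emph{interaction rule} from the
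history of the system and the particles' uniform variables, and the particle is
\emph{active} when its rate is positive. The model is \emph{invariant} if $\nu$
is invariant and the rule commutes with automorphisms. The rule is \emph{local}
if it only looks a bounded distance away from the particle. The
\emph{generalized ARW} is the model with path law $\nu$ and the deactivation and
reactivation rule of ARW.

As in \cite{AGG}, it is a standing assumption that the data determine a unique,
well defined evolution, and that
\begin{itemize}
\item[(F)] almost surely, for every vertex $u$ and every $T<\infty$, only
finitely many particles visit $u$ during $[0,T]$.
\end{itemize}
(For ARW with finite density, see Rolla and Tournier \cite{RT}.) In an invariant
model, uniqueness implies that
\begin{itemize}
\item[(I)] the joint law of the data and the evolution is preserved by every
$\gamma\in\Aut(G)$, where $\gamma$ sends the label $(v,i)$ to $(\gamma v,i)$.
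\end{itemize}

\begin{theorem}[Amir and Gurel-Gurevich \cite{AGG}]\label{fixation}
On a unimodular graph, every vertex-fixating model which is invariant, local and
has infinite-range paths is also particle-fixating.
\end{theorem}

The bound on the critical density follows as in \cite{AGG}.

\begin{corollary}\label{density}
A generalized ARW on a unimodular graph, with invariant, infinite-range paths,
can be vertex-fixating only if the mean of $\mu$ is at most $1$.
\end{corollary}

\begin{proof}
Suppose it is vertex-fixating. By Theorem~\ref{fixation} every particle has a
final position, where it is inactive and therefore alone. Let $F(v,u)$ be the
expected number of particles from $v$ whose final position is $u$. Then
$\E(N_o)=\sum_uF(o,u)=\sum_vF(v,o)\le1$.
\end{proof}

For the original ARW, Shellef \cite{Shellef} obtained this bound by another
method, which works on all graphs of bounded degree.

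The difficulty in Theorem~\ref{fixation} is that the fates of different
particles are dependent. The proof in \cite{AGG} approximates the nonfixating
particles by a finitely dependent field of ``candidates'', and marks a random
vertex on each putative path. It then conditions on an initial part of the
process, shows by a covariance estimate that the conditional mean number of
candidates marking a given vertex is concentrated, deduces that this number is
often positive, and removes the candidates which do fixate. The same scheme is
followed in Rolla's notes \cite{RollaNotes}; see also the survey
\cite{RollaSurvey}. Cabezas, Rolla and Sidoravicius \cite[Proposition 2]{CRS}
gave a simpler argument for the particle-hole model, which relies on how the
deletion of a particle propagates in that particular model.

From \cite{AGG} we keep the idea of transporting mass to a marked vertex on the
putative path. The new observation is that the dependence need not be estimated
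at all. The number of nonfixating particles marking $o$ is at most the number of
\emph{all} putative paths marking $o$. With one path per vertex, the latter is a
sum of independent indicators with total mean $1$. Its second moment is at most
$2$, and this bound replaces the approximation, the conditioning and the
concentration estimate. The ingredients themselves are familiar: comparison with
walks that go on after their particles have stopped was used by Lawler, Bramson
and Griffeath \cite{LBG}, and Foxall, Hutchcroft and Junge \cite{FHJ} derived
site recurrence of coalescing walks on unimodular graphs from a second moment
bound.

\section{Proof of Theorem~\ref{fixation}}

Call a particle a \emph{runner} if it jumps infinitely many times. Any other
particle eventually stays at one vertex, and it fixates if that vertex does. So
it suffices to show that a vertex-fixating model almost surely has no runners.

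Fix $i\in\N$. Let $A_v$ be the event that $i<N_v$ and $x^{v,i}$ is a runner. By
(I), the probability $a=\P(A_v)$ does not depend on $v$. For $n\ge1$, let
$z^v_n$ be the first vertex of the putative path $y^{v,i}$ at distance $n$ from
$v$. It exists almost surely, because the path moves along edges and has
infinite range, and it is defined whether or not $i<N_v$. Set
\[
W_n=\sum_{v\in V}\one_{A_v}\one_{\{z^v_n=o\}},
\qquad
Z_n=\sum_{v\in V}\one_{\{z^v_n=o\}}.
\]
Only vertices at distance exactly $n$ from $o$ contribute to these sums.

\begin{claim}\label{moments}
For every $n$ we have $\E(W_n)=a$ and $\E(W_n^2)\le2$.
\end{claim}

\begin{proof}
By (I), the mass transport principle applies to $F(v,u)=\P(A_v,\,z^v_n=u)$ and
to $F(v,u)=\P(z^v_n=u)$. It gives
\[
\E(W_n)=\sum_{u\in V}\P(A_o,\,z^o_n=u)=a,
\qquad
\E(Z_n)=\sum_{u\in V}\P(z^o_n=u)=1.
\]
The indicators in $Z_n$ are functions of different putative paths, so they are
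independent. Since $0\le W_n\le Z_n$,
\[
\E(W_n^2)\le\E(Z_n^2)\le\E(Z_n)+\big(\E(Z_n)\big)^2=2.\qedhere
\]
\end{proof}

\begin{claim}\label{vanish}
Almost surely, if $o$ fixates then $W_n=0$ for all large $n$.
\end{claim}

\begin{proof}
Suppose that $o$ holds no active particle after time $T$. A runner which visits
$o$ has to be active there in order to leave, so it visits $o$ during $[0,T]$.
By (F), only finitely many runners ever visit $o$. On the other hand, a runner
traverses its whole putative path, so $W_n>0$ implies that $o$ is visited by a
runner which started at distance exactly $n$ from $o$. This can happen for only
finitely many $n$.
\end{proof}

If the model is vertex-fixating, then $\P(W_n>0)\to0$ by Claim~\ref{vanish}. By
Claim~\ref{moments} and the Cauchy--Schwarz inequality,
\[
a=\E\big(W_n\one_{\{W_n>0\}}\big)\le\sqrt{2\,\P(W_n>0)}\longrightarrow0 .
\]
Thus $a=0$. As $i$ was arbitrary and there are countably many labels $(v,i)$,
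almost surely there are no runners. This proves
Theorem~\ref{fixation}.\qed

\begin{remark*}
Apart from unimodularity and infinite range, the proof used only (F), (I) and
the pairwise independence of the putative paths. Given these, the interaction
rule need not be local, and the numbers $N_v$ may depend on one another and on
the paths.
\end{remark*}

The proof in \cite{AGG} ends with an assertion which goes beyond the statement
of the theorem: in the presence of runners, a given vertex fixates with
probability zero. For completeness we derive this from the same two claims. Only
here do we use an approximation, and the independence of all the data.

\begin{claim}\label{zero}
Consider an invariant model with infinite-range paths on a unimodular graph. If
runners exist with positive probability, then almost surely no vertex fixates.
\end{claim}

\begin{proof}
Choose $i$ for which $a>0$, and let $H$ be the event that $o$ fixates. By the
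two claims,
\[
\E(W_n\one_H)\le\sqrt{2\,\P(H,\,W_n>0)}\longrightarrow0 .
\]
Let $\cF_v$ be the $\sigma$-algebra generated by the data at the vertices within
distance $R$ of $v$, and put $f_v=\P(A_v\mid\cF_v)$ and $h=\P(H\mid\cF_o)$.
Given $\eps>0$, martingale convergence lets us fix $R$ so that
$\E|f_o-\one_{A_o}|\le\eps$ and $\|h-\one_H\|_2\le\eps$. Let
$W_n'=\sum_vf_v\one_{\{z^v_n=o\}}$. Mass transport, as in Claim~\ref{moments},
gives $\E(W_n')=\E(f_o)=a$ and $\E|W_n'-W_n|\le\E|f_o-\one_{A_o}|\le\eps$.

The variable $W_n'$ depends only on data at distance at least $n-R$ from $o$, so
it is independent of $h$ when $n>2R$. For such $n$, using $0\le h\le1$ and
$\|W_n\|_2\le\sqrt2$,
\[
a\,\P(H)=\E(W_n'h)\le\E(W_nh)+\eps\le\E(W_n\one_H)+(1+\sqrt2)\,\eps .
\]
Letting $n\to\infty$ and then $\eps\to0$ gives $\P(H)=0$. By (I), the same holds
at every vertex.
\end{proof}

\end{document}
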